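\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.6cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\bfr{\mathfrak b}
\newcommand\ufr{\mathfrak u}
\newcommand\C{\mathbb C}
\newcommand\quo{/\!/}
\newcommand\im{\operatorname{im}}
\newcommand\rk{\operatorname{rk}}
\newcommand\cork{\operatorname{cork}}
\newcommand\defe{\operatorname{def}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Quest}[Thm]{Question}
\numberwithin{equation}{section}
\title[Equidimensionality of invariant moment maps]
{A short proof of the equidimensionality of invariant moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short algebraic proof of Losev's theorem that the invariant
moment map of an affine Hamiltonian variety is equidimensional, and of
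his refinement of this theorem. The proof uses no slice theorem and no
structure theory of Hamiltonian actions. It also gives the bound on the
fibers of the moment map that Losev conjectured.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a Hamiltonian action of a connected compact group $K$ on a compact
connected manifold $M$, the map $M\to\mathfrak k^*/K$ induced by the
moment map behaves very well. It has connected fibers, by Kirwan,
\cite{Kirwan}, and is open onto its image, by Knop, \cite{Knop_convex}.
We are concerned with an algebraic counterpart of the second property.

The base field is $\C$. Let $G$ be a reductive group and $X$ an
{\it affine Hamiltonian $G$-variety}. By this we mean a smooth
irreducible affine $G$-variety with an invariant symplectic form $\omega$
and an equivariant moment map $\mu:X\to\g^*\cong\g$. The {\it invariant
moment map} $\psi:X\to\g\quo G$ is obtained by composing $\mu$ with the
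adjoint quotient. We write $\pi:X\to X\quo G$ for the quotient morphism
of $X$.

Knop proved that $\psi$ is equidimensional for cotangent bundles,
\cite{Knop1}, and for symplectic representations, \cite{Knop_rep}. The
general statement is the main theorem of Losev's paper \cite{fibers}.

\begin{Thm}[\cite{fibers}, Theorem 1.1]\label{Thm:main}
Every irreducible component of a nonempty fiber of $\psi$ has dimension
$\dim X-\dim\overline{\im\psi}$.
\end{Thm}

We give a new proof of this theorem and of its more precise form,
\cite{fibers}, Theorem 3.1; see Theorem \ref{Thm:precise} below. The
separate results of \cite{fibers} on Weyl groups and untwisted varieties
are not treated here.

Losev's proof, the only earlier one we know in this generality, starts
from the equidimensionality of $\psi\quo G:X\quo G\to\g\quo G$. This is
itself a principal result of \cite{alg_hamil}, where it is obtained, for
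a wide class of Poisson varieties, by a reduction to central-nilpotent
actions. To pass from $X\quo G$ to $X$ he uses local cross-sections, a
Hamiltonian Luna--Richardson theorem, Luna's slice theorem, the analytic
symplectic slice theorem of \cite{slice}, and Schwarz's estimate for the
null cone of a self-dual module.

We use none of these results. Our proof consists of two independent
observations.
\begin{itemize}
\item[(a)] At a point $x$ with closed orbit, the rank of $d_x\pi$ on
$\ker d_x\mu$ is the rank of the matrix of Poisson brackets of
invariants. Since the rank of a matrix can only drop at special points,
this bounds the fibers of $\psi\quo G$.
\item[(b)] For any $\eta\in\g$ the variety
$\mu^{-1}(\eta)\times_{X\quo G}\mu^{-1}(\eta)$ is isotropic in
$X\times X$, the form on the second factor being $-\omega$. This follows
from the Bruhat decomposition and the completeness of the flag variety.
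\end{itemize}
A count of dimensions then gives the theorem. It also proves
Conjecture 6.4 of \cite{fibers} and Conjecture 1.1.1(a) of Finkelberg,
Ginzburg and Travkin, \cite{FGT}; see Corollaries \ref{Cor:mu} and
\ref{Cor:Lagr}.

Both observations have predecessors. Observation (a) is an algebraic
version of a familiar fact about compact groups: the strata of reduced
spaces are the symplectic leaves of the orbit space, compare with
Sjamaar and Lerman, \cite{SL}. The idea of bounding a fiber by applying
the Bruhat decomposition to a fiber square goes back to Steinberg's work
on the Springer resolution, \cite{Steinberg}; its symplectic form is
explained in \cite{CG}, Section 3.3.

The closest results to (b) known to us are the following. Timashev and
Zhgoon, \cite{TZ}, Proposition 5, used one-parameter subgroups to prove
that null cones in $\mu^{-1}(0)$ are isotropic. Proposition 2.1.1 of
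\cite{FGT} relates the isotropy of fibers of $\mu$, their dimensions, and
the moment levels of a Borel subgroup, and treats general fibers of
coisotropic actions. Kononenko, \cite{Kononenko}, Theorem 1.10, proved
Losev's conjectural bound for Hamiltonian $G\times G$-varieties
birational to $T^*G$, allowing them to be non-affine and to have
symplectic singularities. He too deduces the bound from an isotropy
statement, which he obtains from the Bruhat decomposition and a
computation with the Liouville form over a discrete valuation ring.

The paper is organized as follows. Section \ref{SECTION_prelim} collects
standard material. Section \ref{SECTION_dimension} contains the proofs of
(a), (b) and the theorem. Section \ref{SECTION_open} raises two questions,
and Section \ref{SECTION_Notation} lists the notation.

\section{Preliminaries}\label{SECTION_prelim}

The morphism $\g\quo G^\circ\to\g\quo G$ is finite. So a fiber of $\psi$
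is a finite disjoint union of fibers of the invariant moment map of
$G^\circ$, and the images of the two maps have the same dimension. Thus
it suffices to prove Theorem \ref{Thm:main} for $G^\circ$. From now on
$G$ {\it is connected}.

Nothing in this section is new. In Subsection \ref{SUB_groups} we list
the facts on reductive groups that we need. Subsections \ref{SUB_Ham} and
\ref{SUB_isotropic} contain one well-known lemma each, with proofs
included for completeness.

\subsection{Reductive group actions}\label{SUB_groups}
For (F1) see \cite{PV}, Section 4, for (F2) see \cite{Kostant}, and for
(F3) see \cite{Borel}.
\begin{itemize}
\item[(F1)] The morphism $\pi$ is surjective and maps closed $G$-stable
subsets to closed subsets. Each of its fibers contains exactly one closed
orbit, which lies in the closure of every orbit in that fiber. If $Gx$ is
closed, then the stabilizer $G_x$ is reductive.
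\item[(F2)] Each fiber of $\g\to\g\quo G$ consists of finitely many
orbits.
\item[(F3)] Let $B\subset G$ be a Borel subgroup. Then $G$ is a finite
union of double cosets $BwB$. Since $G/B$ is complete, $GY$ is closed for
every closed $B$-stable subset $Y\subset X$. Every element of $\g$ lies
in some Borel subalgebra.
\end{itemize}

\subsection{Hamiltonian actions}\label{SUB_Ham}
We identify $\g^*$ with $\g$ by a nondegenerate invariant symmetric form
$(\cdot,\cdot)$. Write $\xi_x$ for the velocity vector of $\xi\in\g$ at
$x$ and $\g_*x$ for $T_x(Gx)$. The defining property of $\mu$ is
\begin{equation}\label{eq:moment}
(d_x\mu(v),\xi)=\omega(\xi_x,v),\qquad v\in T_xX,\ \xi\in\g.
\end{equation}
Put $K_x=\ker d_x\mu$ and
\begin{equation}\label{eq:numbers}
n=\dim X,\quad d=\dim\overline{\im\psi},\quad
r=\max_{\eta\in\overline{\im\mu}}\dim G\eta,\quad k=n-r-2d.
\end{equation}

\begin{Lem}[cf.\ \cite{Vinberg}, Chapter II]\label{Lem:linear}
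\leavevmode
\begin{enumerate}
\item For any $x\in X$ the space $K_x$ is the skew-orthogonal complement
to $\g_*x$, and $\rk\omega|_{\g_*x}=\dim G\mu(x)$.
\item For general $x\in X$ one has $\dim Gx=r+d$ and
$\rk\omega|_{K_x}=k$.
\end{enumerate}
\end{Lem}
\begin{proof}
The description of $K_x$ follows from (\ref{eq:moment}). It shows that
$\rk d_x\mu=\dim Gx$, and that $\g_*x\cap K_x$ is the radical of $\omega$
both on $\g_*x$ and on $K_x$. As $\mu$ is equivariant, this radical has
dimension $\dim Gx-\dim G\mu(x)$. This gives assertion 1 and the equality
$$\rk\omega|_{K_x}=n-2\dim Gx+\dim G\mu(x).$$
The orbits of dimension $r$ form a dense open subset of
$\overline{\im\mu}$. By (F2), the nonempty fibers of this subset over
$\g\quo G$ have dimension $r$, so $\dim\overline{\im\mu}=r+d$. Hence for
general $x$ we have $\dim G\mu(x)=r$ and $\dim Gx=\rk d_x\mu=r+d$.
Assertion 2 follows.
\end{proof}

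Thus, in the notation of \cite{fibers}, the maximal dimension of an orbit
in $X$ is $m_G(X)=r+d$, the defect is $\defe_G(X)=d$, and the corank is
$\cork_G(X)=k$.

\subsection{Isotropic subvarieties}\label{SUB_isotropic}
Let $(M,\Omega)$ be a smooth symplectic variety. A subvariety of $M$ is
{\it isotropic} if $\Omega$ restricts to zero on its smooth locus or,
equivalently, on a dense open part of that locus.

\begin{Lem}[cf.\ \cite{CG}, Proposition 1.3.30]\label{Lem:isotropic}
Let $S$ be a smooth variety and $p:S\to M$ a morphism.
\begin{enumerate}
\item If $p^*\Omega=0$, then $\overline{p(S)}$ is isotropic.
\item If $p(S)$ lies in an isotropic subvariety $\Gamma$, then
$p^*\Omega=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
We may assume that $S$ and $\Gamma$ are irreducible. Assertion 1 follows
from generic smoothness.

For assertion 2, let $Y$ be the closure of $p(S)$ in $\Gamma$. There is a
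birational morphism $\Gamma'\to\Gamma$, with $\Gamma'$ smooth, whose
image contains a dense open subset of $Y$. Indeed, if $Y=\Gamma$, take
the smooth locus of $\Gamma$. Otherwise take the smooth locus of the
normalized blow-up of $\Gamma$ along $Y$; in this blow-up the preimage of
$Y$ has pure codimension 1, while the singular locus has codimension at
least 2. The pull-back of $\Omega$ to $\Gamma'$ is zero. Choose a smooth
subvariety $S'\subset S\times_\Gamma\Gamma'$ dominating $S$. Then
$p^*\Omega$ pulls back to zero on $S'$, so $p^*\Omega=0$ by generic
smoothness.
\end{proof}

\section{Dimensions of fibers}\label{SECTION_dimension}

In this section we prove the following statement, which contains
Theorem \ref{Thm:main}.

\begin{Thm}\label{Thm:precise}
\leavevmode
\begin{enumerate}
\item If $Z$ is an irreducible component of a nonempty fiber of $\psi$,
then $\dim Z=n-d$ and $\dim\pi(Z)=k$.
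\item Let $\psi=\tau\circ\varphi$, where $\varphi:X\to C$ is a dominant
$G$-invariant morphism to a normal variety and $\tau:C\to\g\quo G$ is
finite. Then $\varphi$ is equidimensional and open. If $Y$ is a closed
irreducible subvariety of $\im\varphi$, then $\pi$ maps every irreducible
component of $\varphi^{-1}(Y)$ onto an irreducible component of
$(\varphi\quo G)^{-1}(Y)$.
\end{enumerate}
\end{Thm}

The morphisms $\widetilde\psi_{G,X}:X\to C_{G,X}$ and
$\widehat\psi_{G,X}:X\to\mathfrak a_{G,X}/W_{G,X}$ of \cite{fibers} are,
by their construction, of the kind considered in assertion 2. So we
recover Theorem 3.1 of that paper in full.

Observations (a) and (b) are proved in Subsections \ref{SUB_quotient} and
\ref{SUB_square}, respectively. They are combined in Subsection
\ref{SUB_proof}.

\subsection{Fibers of $\psi\quo G$}\label{SUB_quotient}
Choose generators $f_1,\ldots,f_N$ of $\C[X]^G$ and regard $\pi$ as the
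morphism $(f_1,\ldots,f_N):X\to\C^N$.

\begin{Lem}\label{Lem:rank}
If $Gx$ is closed, then $\dim d_x\pi(K_x)\leqslant k$.
\end{Lem}
\begin{proof}
Let $v_i$ be the vector field defined by $\omega(v_i,\cdot)=df_i$. For
any $y\in X$ let $E_y\subset T_yX$ be the span of the vectors $v_i(y)$,
and let $P(y)$ be the matrix with entries $\omega(v_i(y),v_j(y))$. Its
$j$-th column is $d_y\pi(v_j(y))$, so
$$\dim d_y\pi(E_y)=\rk P(y)=\rk\omega|_{E_y}.$$
Since $d_yf_i$ vanishes on $\g_*y$, we have $E_y\subset K_y$. By Lemma
\ref{Lem:linear}, $\rk P(y)\leqslant k$ for general $y$, and hence for
all $y$. It remains to check that $d_x\pi(K_x)\subset d_x\pi(E_x)$.

The group $H=G_x$ is reductive and the linear map $d_x\pi$ is
$H$-invariant. Therefore $d_x\pi(K_x)=d_x\pi(K_x^H)$. Let $u\in K_x^H$.
The covector $\omega(u,\cdot)$ is $H$-invariant and vanishes on $\g_*x$,
so it extends to a $G$-invariant section of the conormal bundle of
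$Gx\cong G/H$. This section is an element of $(I/I^2)^G$, where
$I\subset\C[X]$ is the ideal of the closed subvariety $Gx$. Since $G$ is
reductive, it lifts to some $f\in I^G$. Thus $\omega(u,\cdot)=d_xf$ is a
linear combination of the $d_xf_i$, that is, $u\in E_x$.
\end{proof}

\begin{Prop}\label{Prop:quotient}
For any $a\in\g\quo G$ the fiber
$(\psi\quo G)^{-1}(a)=\pi(\psi^{-1}(a))$ has dimension at most $k$.
\end{Prop}
\begin{proof}
By (F2), there are finitely many orbits $G\eta_1,\ldots,G\eta_s$ in $\g$
over $a$. Let $A$ be the set of all $x\in X$ such that $Gx$ is closed and
$\mu(x)\in\{\eta_1,\ldots,\eta_s\}$. By (F1),
$\pi(A)=\pi(\psi^{-1}(a))$.

Let $D$ be an irreducible component of $\overline A$. Since $A\cap D$ is
dense in $D$, it contains a smooth point $x$ of $D$ such that
$\dim d_x\pi(T_xD)=\dim\pi(D)$. The map $\mu$ is constant on $D$, so
$T_xD\subset K_x$. By Lemma \ref{Lem:rank}, $\dim\pi(D)\leqslant k$.
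\end{proof}

\subsection{An isotropic fiber square}\label{SUB_square}
Fix $\eta\in\g$ and a Borel subgroup $B$ with $\eta\in\bfr$. Put
$$\ufr=[\bfr,\bfr]=\bfr^\perp,\qquad \Lambda=\mu^{-1}(\eta+\ufr).$$
Since $B$ acts trivially on $\bfr/\ufr$, the closed subvariety $\Lambda$
is $B$-stable. It contains $\mu^{-1}(\eta)$. We equip $X\times X$ with
the symplectic form $\Omega=p_1^*\omega-p_2^*\omega$, where $p_i$ denotes
the projection to the $i$-th factor.

\begin{Prop}\label{Prop:square}
Every irreducible subvariety $R$ of
$\{(x,y)\in\Lambda\times\Lambda\mid\pi(x)=\pi(y)\}$ is isotropic in
$X\times X$.
\end{Prop}
\begin{proof}
{\it Step 1.} Let $\Gamma\subset X\times X$ be the closure of the image
of the morphism
$$B\times\Lambda^{reg}\to X\times X,\qquad (b,x)\mapsto(x,bx).$$
Note that $(x,z)\in\Gamma$ whenever $x\in\Lambda$ and
$z\in\overline{Bx}$. We claim that $\Gamma$ is isotropic.

Let $x\in\Lambda^{reg}$ and $\xi\in\bfr$. Then $\xi_x\in T_x\Lambda$. The
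function $(\mu(\cdot),\xi)$ is constant on $\Lambda$, so
$\omega(\xi_x,T_x\Lambda)=0$ by (\ref{eq:moment}). The image of the
differential of our morphism at $(b,x)$ consists of the vectors
$(v,b_*(v+\xi_x))$ with $v\in T_x\Lambda$, $\xi\in\bfr$. The value of
$\Omega$ on two such vectors is
$$\omega(v,v')-\omega(v+\xi_x,v'+\xi'_x)=0.$$
The claim follows from assertion 1 of Lemma \ref{Lem:isotropic}.

{\it Step 2.} Let $(x,y)\in R$. By (F3), the $G$-stable sets
$G\,\overline{Bx}$ and $G\,\overline{By}$ are closed. Since
$\pi(x)=\pi(y)$, they intersect, by (F1). So $\overline{Bx}$ meets
$g\overline{By}$ for some $g\in G$. This condition depends only on the
double coset $BgB$. Hence, if $W\subset G$ is a finite set of
representatives of the double cosets, then $R$ is covered by the
projections of the varieties
$$S_w=\{(x,y,z)\in R\times X\mid (x,wz)\in\Gamma,\ (y,z)\in\Gamma\},
\qquad w\in W.$$

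{\it Step 3.} Choose $w\in W$ and a smooth subvariety $S\subset S_w$
dominating $R$. Apply assertion 2 of Lemma \ref{Lem:isotropic} to the two
morphisms $S\to\Gamma$ appearing in the definition of $S_w$. Since
$w^*\omega=\omega$, we get the equalities
$$p_1^*\omega=p_3^*w^*\omega=p_3^*\omega=p_2^*\omega$$
of forms on $S$. So $\Omega$ pulls back to zero under $S\to R$. By
assertion 1 of the same lemma, $R$ is isotropic.
\end{proof}

We now turn isotropy into a bound on dimensions. The linear algebra is
the same as in \cite{Kononenko}, Subsection 3.6.

\begin{Cor}\label{Cor:estimate}
For any irreducible subvariety $F\subset\mu^{-1}(\eta)$ one has
$$2\dim F+\dim G\eta\leqslant n+\dim\pi(F).$$
\end{Cor}
\begin{proof}
All fibers of the projection $F\times_{X\quo G}F\to F$ have dimension at
least $\dim F-\dim\pi(F)$. So $F\times_{X\quo G}F$ has an irreducible
component $R$ with
$$\dim R\geqslant 2\dim F-\dim\pi(F).$$
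Let $(x,y)$ be a smooth point of $R$. The space $T_{(x,y)}R$ lies in
$K_x\oplus K_y$, and it is isotropic by Proposition \ref{Prop:square}. By
Lemma \ref{Lem:linear}, $\g_*x\oplus\g_*y$ contains a symplectic subspace
$V$ of dimension $2\dim G\eta$, and $K_x\oplus K_y$ lies in the
skew-orthogonal complement to $V$. This complement is symplectic of
dimension $2n-2\dim G\eta$. Therefore $\dim R\leqslant n-\dim G\eta$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:precise}}\label{SUB_proof}

\begin{proof}[Proof of assertion 1]
Since $G$ is connected, $Z$ is $G$-stable. By (F2), there is $\eta\in\g$
such that $Z\cap\mu^{-1}(G\eta)$ is dense in $Z$. This subvariety maps
equivariantly onto $G\eta$, so $\dim Z=\dim F+\dim G\eta$ for some
irreducible component $F$ of $Z\cap\mu^{-1}(\eta)$. We obtain
$$2(n-d)\leqslant 2\dim Z\leqslant n+\dim G\eta+\dim\pi(Z)
\leqslant n+r+k=2(n-d).$$
Here the first inequality is the usual lower bound for a component of a
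fiber, the second follows from Corollary \ref{Cor:estimate}, and the
third from Proposition \ref{Prop:quotient} and the definition of $r$. All
three are therefore equalities. Thus $\dim Z=n-d$ and $\dim\pi(Z)=k$.
\end{proof}

This proves Theorem \ref{Thm:main}. The rest of Theorem \ref{Thm:precise}
is a formal consequence.

\begin{proof}[Proof of assertion 2]
Since $\tau$ is finite, $\dim C=d$ and each fiber of $\psi$ is a finite
disjoint union of fibers of $\varphi$. By assertion 1, $\varphi$ is
equidimensional. By Chevalley's criterion (\cite{EGA}, 14.4.4), a
dominant equidimensional morphism of irreducible varieties with normal
target is open. So $\varphi$ is open.

Let $\widetilde Y$ be an irreducible component of $\varphi^{-1}(Y)$. It
is closed and $G$-stable, so $\pi(\widetilde Y)$ is closed and
irreducible. Let $U$ be the set of points of $\widetilde Y$ lying on no
other component. Then $U$ is open in $\varphi^{-1}(Y)$, and so
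$\varphi(U)$ is open and dense in $Y$. For $x\in U$, a component $Z$ of
$\varphi^{-1}(\varphi(x))$ passing through $x$ lies in $\widetilde Y$,
and $\dim\pi(Z)=k$ by assertion 1. So the fibers of
$\pi(\widetilde Y)\to Y$ over $\varphi(U)$ have dimension at least $k$.
On the other hand, all fibers of $\varphi\quo G$ have dimension at most
$k$, by Proposition \ref{Prop:quotient}. Hence
$$\dim\pi(\widetilde Y)\geqslant\dim Y+k\geqslant
\dim(\varphi\quo G)^{-1}(Y),$$
and $\pi(\widetilde Y)$ is an irreducible component of
$(\varphi\quo G)^{-1}(Y)$.
\end{proof}

We finish with two by-products. The first is Conjecture 6.4 of
\cite{fibers}.

\begin{Cor}\label{Cor:mu}
For any $\eta\in\im\mu$ one has
$$\dim\mu^{-1}(\eta)\leqslant
\dim X-\tfrac12\bigl(m_G(X)+\defe_G(X)+\dim G\eta\bigr).$$
\end{Cor}
\begin{proof}
Corollary \ref{Cor:estimate} and Proposition \ref{Prop:quotient} give
$2\dim\mu^{-1}(\eta)\leqslant n+k-\dim G\eta$. It remains to substitute
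$k=n-m_G(X)-\defe_G(X)$.
\end{proof}

The variety $X$ is called {\it coisotropic} if $k=0$. Hyperspherical
varieties are affine and coisotropic, so the case $\eta=0$ of the next
corollary contains Conjecture 1.1.1(a) of \cite{FGT}.

\begin{Cor}\label{Cor:Lagr}
Let $X$ be coisotropic, $\bfr$ a Borel subalgebra of $\g$, and
$\eta\in\bfr$. Then every irreducible component $\Lambda_0$ of
$\mu^{-1}(\eta+\bfr^\perp)$ is Lagrangian in $X$.
\end{Cor}
\begin{proof}
Invariant polynomials are constant on $\eta+\bfr^\perp$, so $\Lambda_0$
lies in a fiber of $\psi$. By Proposition \ref{Prop:quotient},
$\pi(\Lambda_0)$ is a point. Proposition \ref{Prop:square}, applied to
$\Lambda_0\times\{y\}$ with $y\in\Lambda_0$, shows that $\Lambda_0$ is
isotropic. On the other hand, for a Hamiltonian action of a connected
solvable group the preimage of a coadjoint orbit under the moment map is
a coisotropic subvariety (\cite{CG}, Theorem 1.5.7). Apply this to $B$
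and the one-point orbit $(\eta,\cdot)|_{\bfr}\in\bfr^*$.
\end{proof}

\section{Some open problems}\label{SECTION_open}

The proof of Proposition \ref{Prop:square} works for non-affine $X$ if
the condition $\pi(x)=\pi(y)$ is replaced by
$\overline{Gx}\cap\overline{Gy}\neq\varnothing$. Subsection
\ref{SUB_quotient}, on the contrary, depends on having enough regular
invariants.

\begin{Quest}
Do Theorem \ref{Thm:main} and Corollary \ref{Cor:mu} hold for all smooth
irreducible Hamiltonian $G$-varieties, affine or not?
\end{Quest}

The results of \cite{alg_hamil} and \cite{Kononenko} suggest relaxing
smoothness as well.

\begin{Quest}
Do they hold for affine Hamiltonian $G$-varieties with symplectic
singularities?
\end{Quest}

\section{Notation and conventions}\label{SECTION_Notation}

Subvarieties are locally closed and may be reducible. Fibers, preimages
and fiber products carry the reduced structure. The dimension of a
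constructible set is that of its closure.

\begin{longtable}{p{3.2cm}p{11.3cm}}
$G^\circ$, $G_x$ & the identity component of $G$, the stabilizer of $x$.\\
$\g_*x$ & the tangent space to $Gx$ at $x$.\\
$K_x$ & the kernel of $d_x\mu$.\\
$n,d,r,k$ & the numbers defined in (\ref{eq:numbers}).\\
$V^H$ & the subspace of $H$-fixed vectors in an $H$-module $V$.\\
$Y^{reg}$ & the smooth locus of a variety $Y$.\\
$\mu$, $\psi$ & the moment map and the invariant moment map of $X$.\\
$\pi$ & the quotient morphism $X\to X\quo G=\operatorname{Spec}\C[X]^G$.\\
$\varphi\quo G$ & the morphism from $X\quo G$ induced by a $G$-invariant
morphism $\varphi$.
\end{longtable}

\end{document}
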